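# Cominuscule geometries on manifolds with $c_1<0$: a proof by two integrations by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKay classified the holomorphic cominuscule geometries on compact complex manifolds with $c_1<0$. We give a short proof that treats all models at once. One integration by parts shows that the curvature of the Kähler–Einstein metric is, up to sign, the Lie bracket of the model. A second shows that every normal geometry is flat. We use no classification of holonomy groups or symmetric spaces, no Chern number computation, and neither the Klingler–Mok vanishing theorem nor Weil rigidity.

## 1. The theorem

### Definitions

A *cominuscule model* $(G,P)$ is given by a connected complex semisimple adjoint group $G$ and a grading
$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$$
such that no simple ideal lies in $\mathfrak g_0$. Here $P=G_0\ltimes\exp\mathfrak g_1$ is the parabolic subgroup with Lie algebra $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1$. Let $(\ ,\ )$ be **half** the Killing form. It identifies $\mathfrak g_1$ with the dual of $\mathfrak g_{-1}\cong\mathfrak g/\mathfrak p$.

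Let $M$ be a complex manifold with holomorphic tangent bundle $T$. A *geometry* on $M$ is a holomorphic principal $P$-bundle $E\to M$ with a holomorphic Cartan connection $\omega:TE\to\mathfrak g$. The form $\omega\bmod\mathfrak p$ maps $E$ to the frame bundle of $M$. The image $E_0=E/\exp\mathfrak g_1$ is the *first order structure*.

For dual bases $e_k$ of $\mathfrak g_{-1}$ and $e^k$ of $\mathfrak g_1$, define on horizontal $\mathfrak g$-valued forms
$$\delta\psi=\sum_k[e^k,\iota_{e_k}\psi].$$
The geometry is *flat* if its curvature $F=d\omega+\frac12[\omega\wedge\omega]$ vanishes, and *normal* if $\delta F=0$. Put
$$\mathcal S=\ker\delta\subset T^\vee\otimes(E\times_P\mathfrak p).$$
This is McKay's bundle Ш of trace-free tensors. It contains $T^\vee\otimes T^\vee$.

The noncompact dual $\Omega=G_{\mathbb R}/K$ of $G/P$ is an open subset of $G/P$. So every compact manifold $\Gamma\backslash\Omega$, with $\Gamma\subset G_{\mathbb R}$ a torsion-free lattice, inherits a flat geometry. We call it the *locally symmetric geometry*. Following McKay, a geometry is *standard* if, on a finite étale cover, it is a product of a locally symmetric geometry and of compact Riemann surfaces with holomorphic projective connections.

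**Theorem.** *Let $M$ be a connected compact complex manifold with $c_1(M)<0$, carrying a geometry $(E,\omega)$ with cominuscule model $(G,P)$.*

1. *There is a flat holomorphic Cartan connection $\omega^\circ\equiv\omega\bmod\mathfrak p$ on $E$ such that $(M,E,\omega^\circ)$ is the locally symmetric geometry of a quotient $\Gamma\backslash\Omega$.*
2. *Every cominuscule geometry on $M$ has model isomorphic to $(G,P)$. After a suitable identification of the models, it has the same holomorphic bundle $E$, with the same map to the frame bundle.*
3. *The map $s\mapsto(E,\omega^\circ+s)$ is a bijection from the finite-dimensional vector space $H^0(M,\mathcal S)$ to the set of these geometries, modulo isomorphisms over the identity of $M$.*
4. *Let $\Delta_i$ be the one-dimensional factors of $\Omega$, and let $N\subset H^0(M,\mathcal S)$ be the direct sum of the spaces of $\Gamma$-invariant holomorphic quadratic differentials on the $\Delta_i$. Then $\omega^\circ+s$ is normal if and only if $s\in N$. Every normal geometry is flat and standard.*
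5. *The normal geometry is unique if and only if $N=0$. This holds whenever no finite étale cover of $M$ has a curve as a direct factor.*

This is the main theorem of McKay [11], in the stronger form given in his section "Holonomy and cominiscule geometries". The identification of models in (2) is needed because a geometry can be twisted by an automorphism of $(G,P)$.

The short form of the theorem (Theorem 1 in the 2013 version of [11]) asserts uniqueness of the normal geometry without qualification. That fails for a curve of genus $g\ge2$, where $\dim N=3g-3$, and McKay's detailed form does not claim it. Part (5) gives uniqueness in every case where it is true. The separate classification for $c_1\ge0$ in [11] is not considered here.

### Previous proofs

Kobayashi and Ochiai [10] treated projective connections, conformal structures and other irreducible models. Uniqueness of the flat structure on a quotient of an irreducible domain of dimension at least two is due to Mok and Yeung [14] for the ball and to Klingler [8] in general. Biswas and Dumitrescu [2] treat normal projective connections that are not assumed flat.

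McKay's is the only proof of the full theorem that I know. His later paper [12] quotes the classification. The proof splits $M$ locally by de Rham's theorem and reduces to normal geometries, using the existence theory of normal Cartan connections and Schwarzian cocycles. It then distinguishes three kinds of factor:

- factors of higher rank, handled by Berger's holonomy classification and an analysis of Dynkin diagram automorphisms;
- factors $\mathbb P^m$ with $m\ge2$, handled by Chern class identities and the Klingler–Mok vanishing theorem;
- factors $\mathbb P^1$, handled by the Ehresmann–Thurston theorem and Weil rigidity.

There are two related approaches to uniformization. Simpson's [15] uses a Chern class equality and his existence theorem for Hermitian–Yang–Mills metrics on Higgs bundles. The curvature-tensor criterion of Catanese and Di Scala [4], extended in [5, 6], uses the Berger–Simons theorem and excludes ball factors of dimension at least two. Neither approach classifies the Cartan connections.

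### What is new

The contribution is the proof, which uses none of the tools just listed. Its only deep input is the Aubin–Yau theorem, which McKay also uses.

The key step is Proposition 1. It computes the Kähler–Einstein curvature directly from an arbitrary, possibly non-normal, geometry. Parts (1)–(3) follow formally. A single short lemma then handles normal geometries for all models, and an elementary argument with the zeros of a quadratic differential replaces Weil rigidity.

Several ingredients are borrowed. Applying Bochner's principle to the bracket tensor goes back to Kobayashi and Ochiai. The section $\sigma$ in §3 is the Weyl structure of a volume form, as in [3, Ch. 5]. The first integration by parts expresses the classical fact that Hermitian–Einstein curvature is harmonic. The flat connection $\theta+\nabla+\theta^*$ is that of Simpson's uniformizing variations of Hodge structure [15]. Lemma 2 is an instance of the Hodge theory of Matsushima–Murakami [13] and Deligne–Zucker [17], but we prove it directly.

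## 2. Standard facts

### Algebra

Let $Z\in\mathfrak g_0$ be the element acting by $j$ on $\mathfrak g_j$.

The ideal $\mathfrak g_{-1}+[\mathfrak g_{-1},\mathfrak g_1]+\mathfrak g_1$ has its complementary ideal in $\mathfrak g_0$, so it is all of $\mathfrak g$. Hence $\mathfrak g_0=[\mathfrak g_{-1},\mathfrak g_1]$, and $G_0$ acts faithfully on $\mathfrak g_{-1}$. We regard $\mathfrak g_0$ as a subalgebra of $\operatorname{End}\mathfrak g_{-1}$, so that $-Z=\mathrm{id}$.

For each simple ideal $\mathfrak g^i$, the projection onto $\mathfrak g^i_{-1}$ lies in $\mathfrak g_0$: it is the $\mathfrak g^i$-component of $-Z$. The $\mathfrak g_0$-module $\mathfrak g^i_{-1}$ is irreducible, because a highest weight vector of its dual $\mathfrak g^i_1$ is a highest root vector of $\mathfrak g^i$.

Let $a\in\mathfrak g_0$, $X\in\mathfrak g_{-1}$ and $\xi\in\mathfrak g_1$. By definition of the Killing form, $(Z,a)=-\operatorname{tr}a$. Invariance of the form gives
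$$(a,[X,\xi])=\xi(aX),\qquad \operatorname{tr}[X,\xi]=\xi(X),\qquad \sum_k[e_k,e^k]=-Z=\mathrm{id}.\tag{1}$$
The second identity is the first with $a=\mathrm{id}$. For the third, pair both sides with an arbitrary $a$.

### Geometry

Let $n=\dim M$.

**(A) Aubin–Yau** [1, 16]. There is a unique Kähler metric $h$ on $M$ with $\mathrm{Ric}=-h$. Let $\kappa$ be its Kähler form, $\nabla$ its connection and $R$ its curvature. From now on $e_k$ is a unitary frame of $T$. Then
$$\operatorname{tr}R(X,\bar Y)=-h(X,Y),\qquad\sum_kR(e_k,\bar e_k)=-\mathrm{id}.\tag{2}$$

**(B) Bochner** (see [9]). On a compact Kähler–Einstein manifold, every holomorphic section of $(T\otimes T^\vee)^{\otimes p}$ is parallel. A compact Riemannian manifold with negative Ricci curvature has finite isometry group.

**(C) The pointwise Hodge–Riemann relations.** A 2-form $\beta$ with values in a Hermitian vector bundle is *primitive* if $\sum_k\beta(e_k,\bar e_k)=0$. If $n=1$, primitive 2-forms vanish. If $n\ge2$, there is a constant $c>0$ such that, for primitive $\beta$,
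$$\langle\beta\wedge\beta\rangle\wedge\kappa^{n-2}=\begin{cases}+c\,|\beta|^2\kappa^n&\text{if $\beta$ has type }(2,0),\\-c\,|\beta|^2\kappa^n&\text{if $\beta$ has type }(1,1).\end{cases}$$
The pairing is conjugate-linear in the second form.

**(D) The Borel embedding** [7, Ch. VIII]. Let $x\mapsto x^*$ be a conjugate-linear involution of $\mathfrak g$ that maps $\mathfrak g_j$ to $\mathfrak g_{-j}$ and satisfies
$$[x,y]^*=[y^*,x^*],\qquad (x,x^*)>0\quad(x\neq0).\tag{3}$$
Then
$$\mathfrak g_{\mathbb R}=\{X+a+X^*:\ X\in\mathfrak g_{-1},\ a\in\mathfrak g_0,\ a^*=-a\}$$
is a real form of $\mathfrak g$. Let $G_{\mathbb R}\subset G$ be the corresponding connected group. The group $K=G_{\mathbb R}\cap P$ consists of the elements of $G_0$ that are unitary on $\mathfrak g_{-1}$. The orbit $\Omega=G_{\mathbb R}/K\subset G/P$ is open and simply connected, and is the noncompact dual of $G/P$. It is a Riemannian product with one factor for each simple ideal, and $G_{\mathbb R}$ acts factor by factor. The one-dimensional factors are discs.

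## 3. The curvature of the Kähler–Einstein metric

Consider the holomorphic bundle of graded Lie algebras
$$\mathcal G=E_0\times_{G_0}\mathfrak g=T\oplus\mathcal G_0\oplus T^\vee,\qquad\mathcal G_0\subset\operatorname{End}T.$$
The bracket $T\otimes T^\vee\to\operatorname{End}T$ is holomorphic, so it is parallel by (B). Its image is $\mathcal G_0$. Therefore $\nabla$ induces a connection on $\mathcal G$ that preserves the grading and all brackets.

For $Y\in T$ put $Y^*=h(\cdot,Y)\in T^\vee$. Define a $\mathcal G$-valued $(1,0)$-form $\theta$ and a $\mathcal G$-valued $(0,1)$-form $\theta^*$ by
$$\theta(X)=X,\qquad\theta^*(\bar Y)=Y^*.$$
Both are parallel. We identify bundle-valued forms on $M$ with horizontal equivariant forms on the principal bundle, and principal connections with their connection forms.

**Proposition 1.** *The curvature of $h$ is*
$$R(X,\bar Y)=-[X,Y^*].\tag{4}$$
*The connection $\nabla$ is a principal connection on $E_0$. There is a unique smooth $G_0$-equivariant section $\sigma:E_0\to E$ for which*
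$$\sigma^*\omega=\theta+(\nabla+A)+(\theta^*+Q),\tag{5}$$
*where $A$ is a holomorphic $\mathcal G_0$-valued 1-form with $\operatorname{tr}A=0$, and $Q$ is a $T^\vee$-valued $(1,0)$-form.*

**Proof.** *Choice of $\sigma$.* Smooth equivariant sections $\sigma$ exist, because they correspond to sections of the affine bundle $E/G_0\to M$. Decompose $\sigma^*\omega=\theta+\gamma+\rho$ by degree. Then $\gamma$ is a principal connection on $E_0$, and $\rho$ is a $T^\vee$-valued 1-form on $M$.

Any other section is $\sigma\exp\xi$, where $\xi$ is a smooth section of $T^\vee$, and
$$(\sigma\exp\xi)^*\omega=\operatorname{Ad}(e^{-\xi})\,\sigma^*\omega+d\xi.$$
So this change replaces $\gamma$ by $\gamma+[\theta,\xi]$. Locally $\sigma$ can be chosen holomorphic, so $\gamma$ always has type $(1,0)$. Thus $\gamma$ induces on $T$ a connection $\nabla+A$, where $A$ is an $\operatorname{End}T$-valued $(1,0)$-form. By (1), changing the section adds $\xi$ to $\operatorname{tr}A$. Hence exactly one $\sigma$ has $\operatorname{tr}A=0$. Fix it.

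Both $\nabla$ and $\nabla+A$ preserve the grading and bracket of $\mathcal G$. So each $A(X)$ acts as a derivation of degree zero. Derivations of a semisimple Lie algebra are inner, so $A(X)\in\mathcal G_0$. Therefore $\nabla=\gamma-A$ is a principal connection on $E_0$.

*The structure equation.* The curvature $F$ is holomorphic and horizontal, so $\sigma^*F$ has type $(2,0)$. The vanishing of the $(1,1)$-part of its $\mathcal G_0$-component reads
$$R+\bar\partial A+[\theta\wedge\rho^{0,1}]=0.$$
Evaluate on $(X,\bar Y)$ and take the trace. By (1) and (2) we get $\rho(\bar Y)(X)=h(X,Y)$, that is, $\rho^{0,1}=\theta^*$. This gives (5) with $Q=\rho^{1,0}$. It also gives
$$W:=R+[\theta\wedge\theta^*]=-\bar\partial A.$$

*Integration by parts.* The Bianchi identity gives $d^\nabla R=0$, and $[\theta\wedge\theta^*]$ is parallel. So $d^\nabla W=0$. Also $W$ is primitive, since by (1) and (2)
$$\sum_kW(e_k,\bar e_k)=-\mathrm{id}+\mathrm{id}=0.$$
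If $n=1$, this already gives $W=0$. If $n\ge2$, Stokes' theorem and (C) give
$$0=\int_M\langle d^\nabla A\wedge W\rangle\wedge\kappa^{n-2}=-\int_M\langle W\wedge W\rangle\wedge\kappa^{n-2}=c\int_M|W|^2\kappa^n.$$
Here the $(2,0)$-part of $d^\nabla A$ contributes nothing, for reasons of type. Hence $W=0$. This proves both (4) and $\bar\partial A=0$. ∎

In particular $R$ is parallel, so $M$ is locally Hermitian symmetric.

## 4. Proof of parts (1)–(3)

### Part (1)

Let $\Phi$ be the horizontal $P$-equivariant $\mathfrak p$-valued form on $E$ with $\sigma^*\Phi=A+Q$. Put $\omega^\circ=\omega-\Phi$. This is a smooth Cartan connection of type $(1,0)$, and
$$\sigma^*\omega^\circ=\theta+\nabla+\theta^*.\tag{6}$$
Its curvature pulls back under $\sigma$ to
$$d^\nabla\theta+\big(R+[\theta\wedge\theta^*]\big)+d^\nabla\theta^*=0.$$
Curvature is horizontal and equivariant, so $d\omega^\circ+\frac12[\omega^\circ\wedge\omega^\circ]=0$ on all of $E$. The $(1,1)$-part of this equation says that $\omega^\circ$ is holomorphic. Hence $\Phi$ is holomorphic too.

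Next we find the real form. Write $a^*$ for the $h$-adjoint of an endomorphism $a$ of $T$. Since $\nabla$ is unitary, $R(X,\bar Y)^*=R(Y,\bar X)$. By (4), this means
$$[X,Y^*]^*=[Y,X^*].$$
So $\mathcal G_0$ is closed under adjoints. The maps $X\leftrightarrow X^*$ and $a\mapsto a^*$ therefore define a parallel conjugate-linear involution of $\mathcal G$.

This involution satisfies (3). We have just seen that it reverses the bracket of $T$ with $T^\vee$, and it reverses the brackets involving $\mathcal G_0$ by the definition of the adjoint. Positivity is clear on $T$ and $T^\vee$. For nonzero $a\in\mathcal G_0$, we have $2(a,a^*)=\operatorname{tr}(\operatorname{ad}a\operatorname{ad}a^*)>0$, because $\operatorname{ad}a^*$ is adjoint to $\operatorname{ad}a$ in the usual tensor metric.

Fix a frame $u\in E_0$ over a point $m$. Use it to transfer the involution from $\mathcal G_m$ to $\mathfrak g$, and apply (D). Parallel transport preserves $E_0$ and $h$. So the frames in $E_0$ that are isometries $\mathfrak g_{-1}\to T$ form a principal $K$-bundle $E_K$, preserved by $\nabla$. On $E_K$, the form (6) is a flat Cartan connection with values in $\mathfrak g_{\mathbb R}$.

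Pull back to the universal cover $\widetilde M$. By flatness, (6) is the pullback of the Maurer–Cartan form by a $K$-equivariant map $f:\widetilde E_K\to G_{\mathbb R}$. This map is also equivariant for a homomorphism $\pi_1(M)\to G_{\mathbb R}$. It covers a local isometry $\widetilde M\to\Omega$, which is bijective because $\widetilde M$ is complete and $\Omega$ is simply connected.

Embed $\widetilde E_K$ in $\widetilde E$ by $\sigma$ and extend $f$ equivariantly under $P$. The extension identifies $(\widetilde E,\omega^\circ)$ with the model geometry over $\Omega$. It is holomorphic, since both Cartan connections are complex-linear isomorphisms on tangent spaces. Dividing by $\pi_1(M)$ proves (1).

### Part (2)

By (4), the bundle of graded Lie algebras $\mathcal G\subset T\oplus\operatorname{End}T\oplus T^\vee$ depends only on $h$.

Let $(E',\omega')$ be another geometry, with model $(G',P')$. A frame $u'\in E_0'$ over $m$ gives graded isomorphisms $\mathfrak g\cong\mathcal G_m\cong\mathfrak g'$. Since the groups are adjoint, this identifies $(G,P)$ with $(G',P')$. Under this identification $u=u'$. Then $E_0=E_0'$, since both are obtained from $uG_0$ by parallel transport.

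Let $\sigma'$ and $\omega'^\circ$ be the section and the flat connection attached to $\omega'$. The map
$$E\to E',\qquad\sigma(v)p\mapsto\sigma'(v)p\qquad(v\in E_0,\ p\in P)$$
is an isomorphism of smooth $P$-bundles inducing the identity on $E_0$. By (6) it carries $\omega^\circ$ to $\omega'^\circ$, so it is holomorphic. This proves (2).

### Part (3)

By (2), every geometry in question is isomorphic to $(E,\omega^\circ+s)$ for some holomorphic section $s$ of $T^\vee\otimes(E\times_P\mathfrak p)$. Conversely, every such $s$ defines a geometry.

An isomorphism between two of these geometries over the identity of $M$ preserves the map to the frame bundle. So it has the form $e\mapsto e\exp\xi(e)$ for a holomorphic section $\xi$ of $T^\vee=E\times_P\mathfrak g_1$.

Pulling back by any map of this form changes $s$ by $[\theta,\xi]$ plus $\mathfrak g_1$-valued terms, and $\delta$ kills the latter. By the Jacobi identity and (1),
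$$\delta[\theta,\xi]=\sum_k[e^k,[e_k,\xi]]=\sum_k[[e^k,e_k],\xi]=[Z,\xi]=\xi.$$
Thus $\delta s$ changes to $\delta s+\xi$. Each isomorphism class therefore contains exactly one $s$ with $\delta s=0$. This proves (3).

## 5. Normal geometries are flat

Give $\mathcal G$ the parallel Hermitian metric $\langle x,y\rangle=(x,y^*)$. By (3) and invariance of the Killing form, the adjoint of $\operatorname{ad}x$ is $\operatorname{ad}x^*$. This has two consequences.

First, $\delta$ is the pointwise adjoint of $[\theta\wedge\cdot\,]$. Hence
$$\delta[\theta\wedge\Psi]=0\quad\Longrightarrow\quad[\theta\wedge\Psi]=0.\tag{7}$$

Second, consider the flat connection on $\mathcal G$ given by (6),
$$D=d^\nabla+[\theta\wedge\cdot\,]+[\theta^*\wedge\cdot\,].$$
Let $b$ be the indefinite Hermitian form that equals $(-1)^j\langle\ ,\ \rangle$ on the summand $\mathcal G_j$ of degree $j$, with distinct summands orthogonal. Then $D$ preserves $b$. Indeed, $\operatorname{ad}(X+X^*)$ is self-adjoint for $\langle\ ,\ \rangle$ and changes the parity of $j$, so it is skew-adjoint for $b$.

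**Lemma 2.** *Let $\Psi$ be a holomorphic 1-form with values in $\mathcal G_j$. If $[\theta\wedge\Psi]=0$ and $\delta\Psi=0$, then $d^\nabla\Psi=0$ and $[\theta^*\wedge\Psi]=0$.*

**Proof.** We have $D\Psi=d^\nabla\Psi+[\theta^*\wedge\Psi]$. The first term has type $(2,0)$ and values in $\mathcal G_j$. The second has type $(1,1)$ and values in $\mathcal G_{j+1}$. The second is primitive, because
$$\sum_k[\theta^*\wedge\Psi](e_k,\bar e_k)=-\delta\Psi=0.$$
If $n=1$, both terms vanish. If $n\ge2$, the change of sign in $b$ cancels the change of sign in (C). Since $D^2=0$, Stokes' theorem gives
$$0=\int_Mb(D\Psi\wedge D\Psi)\wedge\kappa^{n-2}=(-1)^jc\int_M\Big(|d^\nabla\Psi|^2+\big|[\theta^*\wedge\Psi]\big|^2\Big)\kappa^n.\qquad∎$$

**Proposition 3.** *If $\omega$ is normal, then $A=0$ and $Q\in N$ in (5). Conversely, $\omega^\circ+Q$ is flat for every $Q\in N$.*

**Proof.** Since $\omega^\circ$ is flat,
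$$\sigma^*F=D(A+Q)+\tfrac12[(A+Q)\wedge(A+Q)].$$
Normality means that $\delta$ kills each graded component of this form.

*The form $A$ vanishes.* The $T$-component of $\sigma^*F$ is $[\theta\wedge A]$. By (7) it is zero, which means $A(X)Y=A(Y)X$. Hence
$$(\delta A)(Y)=\sum_ke^k\big(A(e_k)Y\big)=\operatorname{tr}A(Y)=0.$$
Lemma 2 gives $[\theta^*\wedge A]=0$. So every $A(X)$ acts as zero on $T^\vee$, and $A=0$.

*The geometry is flat.* Now $Q=\Phi$ is holomorphic, and
$$\sigma^*F=[\theta\wedge Q]+d^\nabla Q.\tag{8}$$
By (7), $[\theta\wedge Q]=0$. Also $\delta Q=0$, because $\mathfrak g_1$ is abelian. Lemma 2 gives $d^\nabla Q=0$. So $F=0$.

*The form $Q$ lies in $N$.* Put $q(X,Y)=(X,Q(Y))$. Pair the identity $[X,Q(Y)]=[Y,Q(X)]$ with $a\in\mathcal G_0$. By (1),
$$q(aX,Y)=q(aY,X).$$
Taking $a=\mathrm{id}$ shows that $q$ is symmetric. So every $a\in\mathcal G_0$ is self-adjoint for $q$.

Let $T=\bigoplus T_i$ be the splitting given by the simple ideals. The projections onto the $T_i$ lie in $\mathcal G_0$, so the $T_i$ are $q$-orthogonal.

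Suppose $q|_{T_i}\ne0$ at some point. Its kernel is $\mathcal G_0$-invariant, so by irreducibility $q|_{T_i}$ is nondegenerate there. A commutator of elements of $\mathcal G_0$ is both self-adjoint and skew-adjoint for $q$, so it vanishes on $T_i$. Thus $\mathcal G_0$ acts irreducibly on $T_i$ by commuting operators, and $T_i$ has rank one.

It follows that on $\Omega$ we have $Q=\sum_if_i\,dz_i\otimes dz_i$, where $z_i$ is the coordinate on the disc factor $\Delta_i$ and $f_i$ is holomorphic on $\Omega$. Since the metric is a product,
$$d^\nabla Q=\sum_i(df_i\wedge dz_i)\otimes dz_i.$$
This vanishes exactly when each $f_i$ depends only on $z_i$. Hence $Q\in N$.

Conversely, let $Q\in N$. Then $d^\nabla Q=0$ by the last formula. Moreover
$$[X,Q(Y)]=\sum_if_i\,dz_i(X)\,dz_i(Y)\,[\partial_{z_i},dz_i]$$
is symmetric in $X$ and $Y$, so $[\theta\wedge Q]=0$. By (8), $\omega^\circ+Q$ is flat. ∎

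Proposition 3 applies to any normal geometry on $M$. The isomorphism constructed in the proof of (2) carries that geometry to $(E,\omega^\circ+Q)$ with $Q\in N$. Since $\delta Q=0$, its parameter in (3) is $s=Q$. This proves (4), except for the assertion that normal geometries are standard.

## 6. Splitting off the curves

**Lemma 4.** *Let $\Omega=\Delta\times\Omega'$, where $\Delta$ is the unit disc, and let $\Gamma\subset G_{\mathbb R}$ act freely, properly discontinuously and cocompactly on $\Omega$. Suppose that the image $\Gamma_1$ of $\Gamma$ in $\operatorname{Aut}\Delta$ preserves a holomorphic quadratic differential $f(z)\,dz^2\ne0$. Then $\Gamma$ has a subgroup of finite index of the form $\widehat\Gamma_1\times\Lambda$, with $\widehat\Gamma_1$ acting only on $\Delta$ and $\Lambda$ only on $\Omega'$.*

**Proof.** The function $|f|(1-|z|^2)^2$ descends to the compact space $\Gamma\backslash\Omega$, so it attains its minimum. If the minimum were positive, $1/f$ would be holomorphic on $\Delta$ and tend to zero at the boundary, contradicting the maximum principle. So $f$ has a zero $z_0$, say of order $r$.

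The orbit $\Gamma_1z_0$ consists of zeros of $f$, so it is closed and discrete. The stabilizer of $z_0$ in $\Gamma_1$ is finite, since it consists of rotations about $z_0$ whose multipliers satisfy $\zeta^{r+2}=1$.

The submanifold $\Gamma_1z_0\times\Omega'$ is closed and $\Gamma$-invariant, so its quotient by $\Gamma$ is compact. This quotient is $\Gamma_{z_0}\backslash\Omega'$, where $\Gamma_{z_0}$ is the stabilizer of $z_0$ in $\Gamma$. The group $\Lambda=\ker(\Gamma\to\Gamma_1)$ has finite index in $\Gamma_{z_0}$. Hence $M'=\Lambda\backslash\Omega'$ is a compact manifold. It has negative Ricci curvature or is a point, so its isometry group is finite by (B).

Since $\Lambda$ is normal in $\Gamma$, the group $\Gamma$ acts on $M'$ by isometries. The kernel $\widehat\Gamma$ of this action has finite index and contains $\Lambda$. If $(\gamma_1,\gamma')\in\widehat\Gamma$, then $\gamma'$ is a deck transformation of $\Omega'\to M'$, so $(1,\gamma')\in\Lambda$. Therefore $\widehat\Gamma=\widehat\Gamma_1\times\Lambda$, where $\widehat\Gamma_1$ is the image of $\widehat\Gamma$ in $\operatorname{Aut}\Delta$. ∎

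**End of the proof of the Theorem.** Write $Q\in N$ as $q_1+\dots+q_l$, where the $q_i$ are nonzero quadratic differentials on distinct disc factors. If $l=0$, the geometry is the locally symmetric one. Otherwise, Lemma 4 gives a finite étale cover $C_1\times M'$ of $M$, where $C_1=\widehat\Gamma_1\backslash\Delta$ is a compact Riemann surface. The differential $q_1$ descends to $C_1$, and the other $q_i$ descend to $M'$.

Repeating the argument on $M'$, we obtain a finite étale cover
$$C_1\times\dots\times C_l\times M''\to M$$
on which each $q_i$ is a holomorphic quadratic differential on $C_i$.

On this cover, $\omega^\circ$ is the product of the locally symmetric geometries of the factors. So $\omega^\circ+Q$ is the product of the projective connections $\omega^\circ_{C_i}+q_i$ and the locally symmetric geometry of $M''$. It is standard, which completes (4).

By (3) and (4), the normal geometries are parametrized by $N$. If $N\ne0$, Lemma 4 gives a finite étale cover of $M$ with a curve as a direct factor. This proves (5). ∎
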